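\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\HV}{\overline H}
\newcommand{\hb}{\bar h}
\newcommand{\uc}{\underline c}
\newcommand{\UC}{\mathrm{UC}}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The strain G-equation in unsteady random flows]{The effective burning velocity of the strain G-equation\\ in unsteady random flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strain G-equation, with its physical cutoff, has a deterministic effective burning velocity in a broad class of unsteady incompressible random flows. The dimension is arbitrary, and no smallness is required of the flow intensity or of the Markstein length. The flow is assumed to be uniformly mixing in time and to give each fluid particle a chance of meeting weak strain. Convergence holds in the mean, and an example shows that it need not be locally uniform. The proof rests on a result of independent interest: first-order Hamilton--Jacobi equations in such environments have deterministic head and tail Hamiltonians, with no assumption of convexity or coercivity.
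\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of the strain G-equation
\begin{equation}\label{G}\tag{G}
\partial_tG+V\cdot DG+\Big(1+\mu\,\frac{DG\cdot S\,DG}{|DG|^2}\Big)_+|DG|=0
\qquad\text{in }(0,+\infty)\times\R^d .
\end{equation}
Here $V=V(t,x,\omega)$ is a random incompressible velocity field, $S=\frac12(DV+DV^\top)$ is its strain tensor, and $\mu>0$ is the Markstein length. A sublevel set of $G$ represents the burnt region of a premixed flame. Its boundary is carried by the flow and advances along its normal $\nu$ at the local speed $c=(1+\mu\,\nu\cdot S\nu)_+$. The positive part means that compression can extinguish the flame locally but cannot restore burnt fuel.

The basic question is whether an initially planar flame, $G(0,x)=p\cdot x$, acquires a well-defined speed. In the form that goes back to Kerstein, Ashurst and Williams~\cite{KAW}, one asks whether the time average of the fuel consumption per unit volume, $\int_{[0,1]^d}c\,|DG|\,dx$, converges to a constant. The survey of Xin, Yu and Ronney records this as an open problem for G-equations \cite[Section~1.2]{XYR}. It also asks, for periodic flows, whether \eqref{G} has an effective burning velocity in every dimension \cite[Question~11]{XYR}.

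We prove that the effective burning velocity exists for flows that are uniformly mixing in time, provided that each fluid particle has a chance of visiting a weakly strained region (Theorem~\ref{thm:main}). This covers, for \emph{all} intensities and Markstein lengths, every bounded, smooth, statistically homogeneous renewing flow whose strain is not bounded away from zero. If all particles can meet weak strain during the same time interval, we obtain almost sure, locally uniform homogenization for arbitrary initial data (Theorem~\ref{thm:uniform}). Without this extra hypothesis, locally uniform convergence can fail (Proposition~\ref{prop:example}).
\smallskip

When $\mu=0$ the Hamiltonian is convex, and the theory is well developed. Homogenization was proved for periodic flows in \cite{CNS,XY10}, and for steady random flows in \cite{NN,CS}, with rates in \cite{Co}. Unsteady random flows are treated in \cite{BIN,ZZ}; see also \cite{Fe}. These works make up for the lack of coercivity by showing that the flame reaches every nearby point after a controlled waiting time. In the random case they then use subadditivity of travel times.

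When $\mu>0$ the Hamiltonian is in general neither convex nor coercive, and much less is known. Gao~\cite{Ga} treated steady random shear flows in the plane, for which the problem is one-dimensional. Xin and Yu~\cite{XY14} proved quenching in strong cellular flows for the model without the positive part. Time-periodic cellular flows were studied numerically in \cite{LX}. Recently Caprio~\cite{Ca} showed that \eqref{G} has no \emph{uniform} effective burning velocity in the steady cellular flow, for a range of parameters, because a segment through a stagnation point never burns. In particular, no waiting time estimate holds in general. We know of no earlier existence result for \eqref{G} in unsteady random flows, nor in random flows other than shear flows.

For general nonconvex Hamiltonians, stationarity and ergodicity do not imply homogenization \cite{Zi,FS}. Under finite range of dependence, Armstrong and Cardaliaguet~\cite{AC} treated coercive, positively homogeneous Hamiltonians. Davini, Saona and Ziliotto~\cite{DSZ}, following the discrete results of \cite{GZ}, treated noncoercive Hamiltonians of oriented differential games. In their setting the randomness is in the running cost and the dynamics does not depend on the state. Gradients then grow at most linearly in time, and resampling a slab of the environment changes the solution by a bounded amount. In \eqref{G} the randomness is in the dynamics, gradients may grow exponentially, and no such resampling bound is available.
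\smallskip

Our proof has two parts. The first applies to general first-order equations (Theorem~\ref{thm:general}). It shows that the most advanced and the least advanced parts of a planar solution move at deterministic speeds, and that both speeds are attained in every macroscopic ball. Following Gao and Kim~\cite{GK}, who studied periodic forced mean curvature flow, we call them the head and tail speeds. We use the restart inequality of \cite{GZ,DSZ}, which bounds a solution by its extreme values on a domain of dependence. Together with path counting, it shows that the head speed is attained with probability bounded below.

The main new step raises this probability to one. At a point of differentiability of the head Hamiltonian, a shallow lag of the front is transported along the effective characteristic and does not heal. If lags occurred with non-negligible probability, nearly every characteristic would pick one up, and the front would be slower than its own head speed. Rademacher's theorem then takes care of all slopes.

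The second part shows that the bulk of the flame keeps up with its head. By incompressibility and the Brunn--Minkowski inequality, one burnt point generates a burnt set of macroscopic volume. On the other hand, the mean fuel consumption is bounded, and this bounds a coarse-grained total variation of $G$. The combination of incompressibility and isoperimetry is due, for $\mu=0$, to \cite{CNS,BIN}. Here we apply it in conditional expectation, and we never need the flame to reach every point.
\smallskip

Section~\ref{sec:results} contains the assumptions and the statements. Section~\ref{sec:reduction} presents two deterministic reductions, and Section~\ref{sec:concentration} proves the concentration of the head. The main results are proved in Section~\ref{sec:proofs}. Appendix~\ref{app} recalls the PDE facts that we use.

\section{Assumptions and main results}\label{sec:results}

We write $Q=[0,1]^d$ and $\pi_p(x)=p\cdot x$. The closed ball of radius $r$ centered at $x$ is $B_r(x)$, and $B_r=B_r(0)$. The Lebesgue measure of $U$ is $|U|$, and $\UC(\R^d)$ is the space of uniformly continuous functions.

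An \emph{environment} is a random function of $(t,x)\in\R\times\R^d$, and possibly of other variables, defined on a probability space $(\Omega,\F,\PP)$. For $k\in\Z$, let $\F_k$ and $\F^k$ be the $\sigma$-algebras generated by its values at times $t<k$ and $t\ge k$, respectively. We always assume the following.
\begin{itemize}
\item[(S)] (stationarity) The law of the environment is invariant under translations by $\Z\times\Z^d$.
\item[(M)] (uniform mixing in time) There is a sequence $\phi(\rho)\to0$ such that
\[
|\PP(E\mid\F_k)-\PP(E)|\le\phi(\rho)\quad\text{a.s.,}\qquad\text{for all $k\in\Z$, $\rho\in\N$ and $E\in\F^{k+\rho}$.}
\]
\end{itemize}
No rate is imposed on $\phi$, and no mixing in space is required. Finite range of dependence in time is the case where $\phi(\rho)=0$ for some $\rho$.

We consider the equation
\begin{equation}\label{HJ}\tag{HJ$_\eps$}
\partial_tu^\eps+H\Big(\frac t\eps,\frac x\eps,Du^\eps,\omega\Big)=0\qquad\text{in }(0,+\infty)\times\R^d ,
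\end{equation}
and we omit $\omega$ from now on. We assume that, for a deterministic constant $\beta>0$,
\begin{itemize}
\item[(H1)] $|H(t,x,0)|\le\beta$ and $|H(t,x,p)-H(t,x,q)|\le\beta|p-q|$;
\item[(H2)] $|H(t,x,p)-H(s,y,p)|\le\beta(1+|p|)(|t-s|+|x-y|)$ whenever $\lfloor t\rfloor=\lfloor s\rfloor$.
\end{itemize}
Jumps at integer times are allowed so as to include renewing flows. Solutions are understood in the viscosity sense; see Appendix~\ref{app}.
\smallskip

In the application to flames, the environment is a vector field $V$ satisfying
\begin{itemize}
\item[(V)] $\operatorname{div}V=0$, and $V$ and $DV$ are bounded and Lipschitz on each slab $[k,k+1)\times\R^d$, with a deterministic constant.
\end{itemize}
Given a locally Lipschitz function $F\colon\R^{d\times d}\times\mathbb S^{d-1}\to[0,+\infty)$, we set
\begin{equation}\label{eq:H}
H(t,x,p)=V(t,x)\cdot p+c\Big(t,x,\frac p{|p|}\Big)|p|,\qquad c(t,x,\nu)=F(DV(t,x),\nu),
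\end{equation}
with $H(t,x,0)=0$. This Hamiltonian satisfies (H1)--(H2). Equation \eqref{G} corresponds to $F(M,\nu)=(1+\mu\,\nu\cdot M\nu)_+$. A dilation of space only multiplies $F$ by a constant, so the lattice $\Z^d$ in (S) may be replaced by any multiple of it.

Let $\Phi_{s,t}$ be the flow of $V$, and put
\[
\overline V=\EE\int_0^1\!\!\int_QV\,dx\,dt,\qquad \uc(t,x)=\min_{\nu}c(t,x,\nu).
\]
For \eqref{G}, we have $\uc>0$ exactly where the least eigenvalue of $S$ exceeds $-1/\mu$. Our last hypothesis is that each particle has a chance of visiting this region.
\begin{itemize}
\item[(I)] There are $\tau\in\N$ and $\sigma>0$ such that, for every $x\in\R^d$,
\[
\PP\Big(\int_0^\tau\uc(t,\Phi_{0,t}(x))\,dt\ge\sigma\ \Big|\ \F_0\Big)\ge\sigma\qquad\text{a.s.}
\]
\end{itemize}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V$ satisfy {\rm (S), (M), (V)} and {\rm (I)}, and let $H$ be given by \eqref{eq:H}. There are a constant $\kappa>0$ and a deterministic, Lipschitz, positively $1$-homogeneous function $\HV\colon\R^d\to\R$ with the following properties.
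\begin{enumerate}[\rm (i)]
\item For every $p\in\R^d$, the solution $G$ of \eqref{HJ} with $\eps=1$ and $G(0,\cdot)=\pi_p$ satisfies
\[
\lim_{t\to+\infty}\EE\int_Q\Big|\frac{G(t,x)-p\cdot x}{t}+\HV(p)\Big|\,dx=0 .
\]
\item The mean fuel consumption of this solution converges:
\[
\lim_{T\to+\infty}\frac1T\int_0^T\EE\int_Qc\Big(t,x,\frac{DG}{|DG|}\Big)|DG|\,dx\,dt=\HV(p)-\overline V\cdot p\ \ge\ \kappa|p| .
\]
\item Let $g$ be concave and Lipschitz. Let $u^\eps$ solve \eqref{HJ} and let $\bar u$ solve $\partial_t\bar u+\HV(D\bar u)=0$, both with initial datum $g$. Then $\EE\int_{B_R}|u^\eps(t,x)-\bar u(t,x)|\,dx\to0$ as $\eps\to0^+$, for all $t,R>0$.
\end{enumerate}
\end{theorem}

The lower bound in (ii) says that local extinction never stops the flame as a whole.

\begin{remark}\label{rem:examples}
Let $V$ satisfy (S) and (V). In each of the following cases, Theorem~\ref{thm:main} applies to \eqref{G} with the flow $AV$, for every intensity $A>0$ and every $\mu>0$.

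(a) \emph{Renewing flows.} The restrictions of $V$ to the slabs $[k,k+1)\times\R^d$ are independent, their law is invariant under all spatial translations, and $0$ is in the support of the law of $S(0,0)$. Indeed, $\uc(0,x)$ is then independent of $\F_0$, its law does not depend on $x$, and it is positive with positive probability. Lipschitz continuity gives (I) with $\tau=1$. The cellular flow with independent, uniformly distributed phase shifts is an example.

(b) \emph{Flows with calm patches.} We have $\phi(\rho)=0$ for some $\rho$, and for all $\eta,R>0$ the event $\{|DV|\le\eta\text{ on }[0,1)\times B_R\}$ has positive probability. Indeed, up to time $\tau=\rho+1$ a particle stays within a bounded distance of its starting point. A calm patch covering that region during $[\rho,\rho+1)$ is an event independent of $\F_0$.
\end{remark}

We get a stronger conclusion if all particles can meet weak strain during the same time interval:
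\begin{itemize}
\item[(I$'$)] There are $\tau\in\N$ and $\sigma>0$ such that $\PP\big(\int_0^\tau\uc(t,\Phi_{0,t}(x))\,dt\ge\sigma\text{ for all }x\in\R^d\big)>0$.
\end{itemize}

\begin{theorem}\label{thm:uniform}
Let $V$ satisfy {\rm (S), (M), (V)} and {\rm (I$'$)}, and let $H$ be given by \eqref{eq:H}. Then {\rm (I)} holds and \eqref{HJ} homogenizes. That is, almost surely, for every $g\in\UC(\R^d)$, the solution $u^\eps$ with initial datum $g$ converges locally uniformly in $[0,+\infty)\times\R^d$ to the solution of $\partial_t\bar u+\HV(D\bar u)=0$ with the same datum.
\end{theorem}

For instance, let $V=A_{\lfloor t\rfloor}V_0(x)$, where $V_0$ is any smooth periodic incompressible flow and the amplitudes $A_k$ are bounded and i.i.d. Then \eqref{G} homogenizes as soon as $\PP(\mu|A_0|\,\|DV_0\|_\infty<1)>0$. Thus arbitrarily rare lulls restore homogenization in the counterexample of \cite{Ca}. Hypothesis (I) alone is not enough for this.

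\begin{prop}\label{prop:example}
There are $\mu>0$ and a planar flow satisfying the hypotheses of Theorem~\ref{thm:main} such that, for every unit vector $p$, we have $\HV(p)>0$ while $G(t,0)\ge-6$ for all $t\ge0$.
\end{prop}

Under (I) alone, we do not know whether Theorem~\ref{thm:main}(iii) extends to nonconcave data, and we obtain no rate of convergence.
\smallskip

Theorems~\ref{thm:main} and~\ref{thm:uniform} are derived from the following general result.

\begin{theorem}\label{thm:general}
Let $H$ satisfy {\rm (S), (M), (H1)} and {\rm (H2)}. There are deterministic $\beta$-Lipschitz functions $\HV_-\le\HV_+$ with the following properties.
\begin{enumerate}[\rm (i)]
\item Almost surely, for every $g\in\UC(\R^d)$,
\[
(\bar u_+-u^\eps)_+\to0\quad\text{and}\quad(u^\eps-\bar u_-)_+\to0\qquad\text{locally uniformly in }[0,+\infty)\times\R^d .
\]
Here $u^\eps$ solves \eqref{HJ} and $\bar u_\pm$ solves $\partial_tu+\HV_\pm(Du)=0$, all with initial datum $g$.
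\item Let $u$ solve \eqref{HJ} with $\eps=1$ and initial datum $\pi_p$. For every $\delta>0$, as $t\to+\infty$,
\[
\max_{x\in B_{\delta t}}\frac{p\cdot x-u(t,x)}t\to\HV_+(p),\qquad
\min_{x\in B_{\delta t}}\frac{p\cdot x-u(t,x)}t\to\HV_-(p)\qquad\text{in probability.}
\]
\end{enumerate}
In particular, \eqref{HJ} homogenizes if and only if $\HV_+=\HV_-$.
\end{theorem}

\section{Reduction arguments}\label{sec:reduction}

In this section $H$ is deterministic and satisfies (H1)--(H2). We denote by $T^\eps_{s,t}g$ the value at time $t$ of the solution of \eqref{HJ} that equals $g$ at time $s$, and we put $T_{s,t}=T^1_{s,t}$. These operators commute with the addition of constants and satisfy $T^\eps_{s,t}T^\eps_{r,s}=T^\eps_{r,t}$. By Theorem~\ref{thm:wp},
\begin{equation}\label{eq:cone}
g\le\tilde g\ \text{ on }B_{\beta(t-s)}(x)\quad\Longrightarrow\quad T^\eps_{s,t}g(x)\le T^\eps_{s,t}\tilde g(x).
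\end{equation}
We measure the advance of a planar solution by
\[
w^p_{s,t}=\pi_p-T_{s,t}\pi_p,\qquad\text{so that}\qquad T^\eps_{s,t}\pi_p(x)=p\cdot x-\eps\,w^p_{s/\eps,t/\eps}(x/\eps).
\]
When $p$ is fixed, we drop it from the notation and set $\gamma=\beta(1+|p|)$.

\begin{lemma}\label{lem:basic}
For $r\le s\le t$ and $x,p,q\in\R^d$,
\begin{gather}
|w^p_{s,t}|\le\gamma(t-s),\qquad|w^p_{s,t}-w^q_{s,t}|\le\beta|p-q|(t-s),\label{eq:bounds}\\
\min_{B_{\beta(t-s)}(x)}w^p_{r,s}\ \le\ w^p_{r,t}(x)-w^p_{s,t}(x)\ \le\ \max_{B_{\beta(t-s)}(x)}w^p_{r,s}.\label{eq:restart}
\end{gather}
In particular, $|w^p_{r,t}-w^p_{s,t}|\le\gamma(s-r)$.
\end{lemma}

\begin{proof}
The functions $\pi_p\pm\gamma(t-s)$ are a supersolution and a subsolution, which gives the first bound. On $B_{\beta(t-s)}(x)$, the function $\pi_q$ differs from $\pi_p+(q-p)\cdot x$ by at most $\beta|p-q|(t-s)$, so \eqref{eq:cone} gives the second. On the same ball, $T_{r,s}\pi_p$ lies between $\pi_p-\max w^p_{r,s}$ and $\pi_p-\min w^p_{r,s}$. Applying \eqref{eq:cone} again gives \eqref{eq:restart}.
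\end{proof}

Next we show that a one-sided bound for linear data implies the same bound for all data. The argument is the one used for monotone schemes in \cite{BS}.

\begin{prop}\label{prop:reduction}
Let $\HV\colon\R^d\to\R$ be Lipschitz. Assume that, for all $p\in\R^d$ and $R>0$,
\begin{equation}\label{eq:onesided}
\limsup_{\eps\to0^+}\ \sup_{0\le s\le t\le R,\ |x|\le R}\Big(\eps\,w^p_{s/\eps,t/\eps}(x/\eps)-(t-s)\HV(p)\Big)\le0 .
\end{equation}
Let $s\ge0$ and $g\in\UC(\R^d)$, and let $\bar u$ solve $\partial_t\bar u+\HV(D\bar u)=0$ with $\bar u(s,\cdot)=g$. Then $(\bar u(t,x)-T^\eps_{s,t}g(x))_+\to0$ locally uniformly in $[s,+\infty)\times\R^d$.
\end{prop}

\begin{proof}
All the solution operators are nonexpansive in the supremum norm, so we may assume that $g$ is Lipschitz. Set $u^\eps(t,\cdot)=T^\eps_{s,t}g$. By comparison, $|u^\eps-g|\le C(t-s)$. The lower relaxed limit
\[
u_*(t,x)=\liminf_{\eps\to0^+,\ (t',x')\to(t,x)}u^\eps(t',x')
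\]
is therefore finite, lower semicontinuous and equal to $g$ at time $s$. By Theorem~\ref{thm:comp}, it suffices to prove that $u_*$ is a supersolution of the effective equation.

Let a $C^1$ function $\varphi$ touch $u_*$ from below at $(t_0,x_0)$, with $t_0>s$. Put $a=\partial_t\varphi(t_0,x_0)$ and $p=D\varphi(t_0,x_0)$. Given $\eta>0$, fix $h>0$ so small that
\[
u_*(t_0-h,y)>u_*(t_0,x_0)+p\cdot(y-x_0)-(a+\eta)h\qquad\text{for all }y\in B_{2\beta h}(x_0).
\]
By compactness, this remains true with $u^\eps(t_0-h,y)$ on the left when $\eps$ is small. By \eqref{eq:cone} and \eqref{eq:onesided}, uniformly for $(t,x)$ near $(t_0,x_0)$,
\[
u^\eps(t,x)\ge u_*(t_0,x_0)+p\cdot(x-x_0)-(a+\eta)h-(t-t_0+h)\HV(p)-o(1).
\]
Taking the lower relaxed limit at $(t_0,x_0)$ gives $a+\eta+\HV(p)\ge0$. We conclude by letting $\eta\to0^+$.
\end{proof}

\section{Probabilistic concentration of the head}\label{sec:concentration}

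Throughout this section $H$ satisfies (S), (M), (H1) and (H2). Our goal is the following result.

\begin{prop}\label{prop:head}
There is a $\beta$-Lipschitz function $\HV_+\colon\R^d\to\R$ such that:
\begin{enumerate}[\rm (i)]
\item on an event $\Omega_0$ of probability one, \eqref{eq:onesided} holds with $\HV=\HV_+$ for all $p$ and $R$;
\item for all $p\in\R^d$ and $\delta>0$,
\begin{equation}\label{eq:lag}
\PP\Big(\max_{B_{\delta m}}w^p_{0,m}\le(\HV_+(p)-\delta)m\Big)\to0\qquad\text{as $m\to+\infty$ in $\N$.}
\end{equation}
\end{enumerate}
\end{prop}

We first define $\HV_+$. Fix $p$ and set
\[
X_m=\frac1m\max_{mQ}w_{0,m}\in[-\gamma,\gamma],\qquad\rho_m=\lfloor\sqrt m\rfloor,\qquad J=(2\lceil\beta\rceil+1)^d .
\]
For $m\in\N$ and $\lambda>0$, let
\[
\Lambda(m,\lambda)=\frac1\lambda\log\Big(J\,\EE e^{\lambda X_m}+J\phi(\rho_m)e^{\lambda\gamma}\Big)+\frac{2\gamma\rho_m}m,
\qquad
\hb=\HV_+(p)=\inf_{m,\lambda}\Lambda(m,\lambda).
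\]
Clearly $\hb\ge-\gamma$. The next lemma says that this speed is rarely exceeded, and that it is attained with probability bounded below.

\begin{lemma}\label{lem:paths}
For every $\delta>0$:
\begin{enumerate}[\rm (a)]
\item there is $\alpha>0$ such that $\PP(X_n\ge\hb+\delta)\le e^{-\alpha n}$ for all large $n$;
\item $\liminf_{m\to+\infty}\PP(X_m\ge\hb-\delta)\ge1/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $m$ and $\lambda$ with $\Lambda(m,\lambda)<\hb+\delta/2$. For $i\ge1$ and $z\in\Z^d$, let
\[
Y_i(z)=\frac1m\max_{m(z+Q)}w_{(i-1)m+\rho_m,\,im}.
\]
This variable is measurable with respect to both $\F_{im}$ and $\F^{(i-1)m+\rho_m}$. By Lemma~\ref{lem:basic} and (S), it is at most $\gamma$, and it is within $\gamma\rho_m/m$ of a copy of $X_m$. Applying (M) to the superlevel sets of $e^{\lambda Y_i(z)}$, we get
\begin{equation}\label{eq:cond}
\EE\big[e^{\lambda Y_i(z)}\mid\F_{(i-1)m}\big]\le e^{\lambda\gamma\rho_m/m}\big(\EE e^{\lambda X_m}+\phi(\rho_m)e^{\lambda\gamma}\big).
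\end{equation}
The $\beta m$-neighborhood of $m(z+Q)$ is covered by the $J$ cubes $m(z'+Q)$ with $|z'-z|_\infty\le\lceil\beta\rceil$. Iterating \eqref{eq:restart}, we find
\[
\frac1m\max_{m(z+Q)}w_{0,Nm}\le\max_{(z_i)}\sum_{i=1}^N\Big(Y_i(z_i)+\frac{\gamma\rho_m}m\Big).
\]
The maximum on the right is over the $J^{N-1}$ sequences with $z_N=z$ and $|z_{i+1}-z_i|_\infty\le\lceil\beta\rceil$. We exponentiate, bound this maximum by a sum, and use \eqref{eq:cond} successively. This yields
\[
\EE\exp\Big(\frac\lambda m\max_{m(z+Q)}w_{0,Nm}\Big)\le e^{\lambda N\Lambda(m,\lambda)}.
\]
Now let $N=\lfloor n/m\rfloor$. By Lemma~\ref{lem:basic}, $nX_n$ is at most $\gamma m$ plus the maximum of $w_{0,Nm}$ over $O(N^d)$ cubes $m(z+Q)$. Markov's inequality and a union bound give (a).

(b) The inequality $\hb\le\Lambda(m,\lambda)$ implies
\[
\frac1J\,e^{-2\lambda\gamma\rho_m/m}\le\EE e^{\lambda(X_m-\hb)}+\phi(\rho_m)e^{2\lambda\gamma}.
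\]
By (a), the bounded variables $(X_m-\hb)_+$ tend to $0$ in probability. For fixed $\lambda$, the right-hand side is thus at most $\PP(X_m\ge\hb-\delta)+e^{-\lambda\delta}+o(1)$. Let $m\to+\infty$ and then $\lambda\to+\infty$.
\end{proof}

The lemma shows that
\begin{equation}\label{eq:char}
\HV_+(p)=\inf\{a\in\R:\ \PP(X_n\ge a)\to0\}.
\end{equation}
In view of \eqref{eq:bounds}, $\HV_+$ is $\beta$-Lipschitz and $|\hb|\le\gamma$.

\begin{proof}[Proof of Proposition~\ref{prop:head}]
(i) Fix $p$ and $\delta>0$. We apply Lemma~\ref{lem:paths}(a), (S) and the Borel--Cantelli lemma. Almost surely, for all large $N$,
\[
\max_{z+Q}w_{j,k}\le(\hb+\delta)(k-j)
\]
for all $z\in\Z^d\cap B_N$ and all integers $0\le j<k\le N$ with $k-j\ge\sqrt N$. On shorter time intervals, \eqref{eq:bounds} gives the same inequality up to $O(\sqrt N)$. For real times with $t-s\ge1$, Lemma~\ref{lem:basic} gives
\[
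w_{s,t}(x)\le2\gamma+\max_{B_\beta(x)}w_{\lceil s\rceil,\lfloor t\rfloor}.
\]
Taking $N=\lceil2R/\eps\rceil$, we see that the left-hand side of \eqref{eq:onesided} is at most $\delta R$. We intersect these events over rational $p$ and $\delta$, and extend to all $p$ by \eqref{eq:bounds}.
\smallskip

(ii) If $2\beta|p-q|\le\delta/2$, the event in \eqref{eq:lag} for $(p,\delta)$ is contained in the one for $(q,\delta/2)$. By Rademacher's theorem, we may therefore assume that $\HV_+$ is differentiable at $p$. Put $v=D\HV_+(p)$. Suppose, by contradiction, that the probability in \eqref{eq:lag} is at least $2\eta>0$ for infinitely many $m$. From now on we only consider such $m$.
\smallskip

\emph{Step 1: with high probability, many characteristics all meet a lag.}
For $K\in\N$, choose a set $Z\subset KQ$ of $O(K^d)$ points such that the balls $B_{\delta/8}(z)$, $z\in Z$, cover $KQ$. Fix $K$ so large that
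\[
\#Z\cdot(1-\eta)^K\le\frac1{2J}.
\]
For $z\in Z$ and $1\le i\le K$, let $y_i(z)=z-(K-i)v$, and let $\zeta_i(z)$ be a point of $\Z^d$ nearest to $my_i(z)$. Define
\[
E^m_i(z)=\Big\{w_{(i-1)m+\rho_m,\,im}\le(\hb-\delta)m+\gamma\rho_m\ \text{ on }B_{\delta m}(\zeta_i(z))\Big\}.
\]
By (S) and Lemma~\ref{lem:basic}, this event has probability at least $2\eta$. It belongs to $\F_{im}\cap\F^{(i-1)m+\rho_m}$. By (M), its conditional probability given $\F_{(i-1)m}$ is at least $\eta$ when $m$ is large. Hence
\begin{equation}\label{eq:Em}
E^m=\bigcap_{z\in Z}\ \bigcup_{i=1}^KE^m_i(z)\qquad\text{satisfies}\qquad\PP(E^m)\ge1-\frac1{2J}.
\end{equation}

\emph{Step 2: a barrier that transports the lag.}
By differentiability, there is $\theta\in(0,1]$ such that
\begin{equation}\label{eq:diff}
\HV_+(p+q)\le\hb+v\cdot q+\frac{\theta\delta}{8K}\qquad\text{for all }|q|\le\theta .
\end{equation}
For $z\in Z$, set
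\[
\varphi_z(t,y)=p\cdot y-t\hb+\theta\Big(\frac\delta2-\frac{\delta t}{8K}-\big|y-z+(K-t)v\big|\Big).
\]
This function is concave. Each of its supergradients in $(t,y)$ has the form
\[
\Big(-\hb-\frac{\theta\delta}{8K}-v\cdot q,\ \ p+q\Big)\qquad\text{with }|q|\le\theta .
\]
By \eqref{eq:diff}, $\varphi_z$ is a subsolution of $\partial_tu+\HV_+(Du)=0$. Note that it does not depend on $m$.
\smallskip

\emph{Step 3: conclusion.}
Fix $\omega\in\Omega_0$ and let
\[
u_m(t,y)=T^{1/m}_{0,t}\pi_p(y)=p\cdot y-\frac1mw_{0,mt}(my).
\]
Below, $o(1)$ denotes quantities that may depend on $\omega$ and tend to $0$ as $m\to+\infty$, uniformly in the finitely many pairs $(i,z)$. Choose $R$ such that $B_R$ contains the $\beta K$-neighborhood of $KQ$. By (i),
\[
u_m(i,y)\ge p\cdot y-i\hb-o(1)\qquad\text{on }B_R .
\]
Suppose that $\omega\in E_i^m(z)$. We apply \eqref{eq:restart} with intermediate time $(i-1)m+\rho_m$, and use (i) on the first of the two time intervals. This gives
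\[
u_m(i,y)\ge p\cdot y-i\hb+\delta-o(1)\qquad\text{on }B_{\delta/2}(y_i(z)).
\]
At $t=i$, the last term in the definition of $\varphi_z$ is at most $\delta/2$, and it is negative outside $B_{\delta/2}(y_i(z))$. Therefore $u_m(i,\cdot)\ge\varphi_z(i,\cdot)-o(1)$ on $B_R$.

We now use \eqref{eq:cone}, then Proposition~\ref{prop:reduction} with $s=i$ and $g=\varphi_z(i,\cdot)$, and finally Step~2. For $y\in KQ\cap B_{\delta/8}(z)$ we obtain
\[
u_m(K,y)\ge\varphi_z(K,y)-o(1)\ge p\cdot y-K\hb+\frac{\theta\delta}4-o(1).
\]
If $\omega\in E^m$, the resulting lower bound on $u_m(K,\cdot)$ holds on all of $KQ$. In other words, $X_{Km}\le\hb-\theta\delta/(4K)+o(1)$. By dominated convergence,
\[
\PP\Big(E^m\cap\Big\{X_{Km}\ge\hb-\frac{\theta\delta}{8K}\Big\}\Big)\to0 .
\]
Together with \eqref{eq:Em}, this contradicts Lemma~\ref{lem:paths}(b).
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

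\subsection{Proof of Theorem~\ref{thm:general}}
The assertion about $\bar u_+$ follows from Propositions~\ref{prop:head}(i) and~\ref{prop:reduction}. Proposition~\ref{prop:head}(i) also gives $\limsup_t t^{-1}\max_{B_{\delta t}}w_{0,t}\le\HV_+(p)$ almost surely. By Lemma~\ref{lem:basic},
\[
\max_{B_{\delta t}}w_{0,t}\ge\max_{B_{\delta t-\beta}}w_{0,\lceil t\rceil}-\gamma .
\]
Thus \eqref{eq:lag}, used with arbitrarily small values in place of $\delta$, gives the matching lower bound in probability.

The function $-u^\eps$ solves \eqref{HJ} with the Hamiltonian $-H(t,x,-p)$, which satisfies the same hypotheses. Let $\widetilde H_+$ be the function associated with it by Proposition~\ref{prop:head}, and set $\HV_-(p)=-\widetilde H_+(-p)$. This gives the remaining halves of (i) and (ii), and (ii) shows that $\HV_-\le\HV_+$.

If $\HV_-=\HV_+$, then (i) is homogenization. Conversely, by (ii), the oscillation of $T^\eps_{0,1}\pi_p-\pi_p$ on $B_\delta$ tends in probability to $\HV_+(p)-\HV_-(p)$ for every $\delta>0$. Locally uniform convergence to a continuous limit forces this number to be $0$.\qed

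\subsection{Proof of Theorem~\ref{thm:main}}
We take $\HV=\HV_+$. It is positively $1$-homogeneous by \eqref{eq:char}, since $w^{\lambda p}=\lambda w^p$ for $\lambda\ge0$. We enlarge $\beta$ so that it also bounds $|V|$, $|DV|$ and the Lipschitz constant of $\uc$ in $x$. Fix $p$ and write $\hb=\HV(p)$. For integers $k\ge0$, set
\[
G_k=G(k\tau,\cdot),\qquad\Psi_k=\Phi_{k\tau,(k+1)\tau},\qquad
A_k(x)=\Big\{\int_{k\tau}^{(k+1)\tau}\uc(t,\Phi_{k\tau,t}(x))\,dt\ge\sigma\Big\}.
\]
The map $\Psi_k$ preserves volume and moves points by at most $\beta\tau$. The function $G_k$ is $\F_{k\tau}$-measurable, and $A_k(x)\in\F_{(k+1)\tau}$. By (I) and (S),
\begin{equation}\label{eq:A}
\PP(A_k(x)\mid\F_{k\tau})\ge\sigma .
\end{equation}
We need three lemmas. The first says that, on $A_k(x)$, the particle starting at $x$ is ignited by its neighbors.

\begin{lemma}\label{lem:ignite}
Let $L=e^{\beta\tau}$ and $r=\sigma/(L(1+\beta\tau))$. We always have $G_{k+1}(\Psi_k(x))\le G_k(x)$. On $A_k(x)$, we have $G_{k+1}(\Psi_k(x))\le\min_{B_r(x)}G_k$.
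\end{lemma}

\begin{proof}
The function $G$ is locally Lipschitz and satisfies $\partial_tG+V\cdot DG+\uc\,|DG|\le0$ almost everywhere. This expression is convex in the derivatives of $G$, and its coefficients are continuous inside each slab. Hence mollifications of $G$ satisfy the same inequality up to an error that vanishes locally uniformly inside each slab. It follows that $G(t,\xi(t))$ is nonincreasing along every Lipschitz curve $\xi$ such that
\begin{equation}\label{eq:adm}
|\dot\xi-V(t,\xi)|\le\uc(t,\xi)\qquad\text{for a.e. }t .
\end{equation}
Trajectories of the flow are such curves, which gives the first assertion.

Suppose that $A_k(x)$ occurs, and let $y\in B_r(x)$. The function
\[
f(t)=L^{-1}\big(\uc(t,\Phi_{k\tau,t}(x))-\beta Lr\big)_+
\]
has integral at least $\sigma/L-\beta r\tau=r$ over $[k\tau,(k+1)\tau]$. So there is a curve $\zeta$ that goes from $y$ to $x$ along the segment during this interval, with $|\dot\zeta|\le f$. Put $\xi(t)=\Phi_{k\tau,t}(\zeta(t))$. Since $\Phi_{k\tau,t}$ is $L$-Lipschitz, we have $|\xi(t)-\Phi_{k\tau,t}(x)|\le Lr$ and $|\dot\xi-V(t,\xi)|\le Lf\le\uc(t,\xi)$. Thus $\xi$ satisfies \eqref{eq:adm} and joins $y$ to $\Psi_k(x)$.
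\end{proof}

The second lemma turns one burnt point into a burnt set of macroscopic volume.

\begin{lemma}\label{lem:volume}
Let $C_1=2+r+\beta\tau$ and $\kappa_1=(\sigma/2)^d|B_r|$. For all integers $j\ge0$, $\ell\ge1$ and all $\lambda\in\R$,
\[
\PP\Big(\min_{B_\ell}G_j<\lambda\ \text{ and }\ \big|\{G_{j+\ell}<\lambda\}\cap B_{C_1\ell}\big|<\kappa_1\ell^d\Big)\le e^{-\sigma^2\ell/8}.
\]
\end{lemma}

\begin{proof}
For $0\le i\le\ell$, consider the bounded open sets
\[
U_i=\{x:\ |x|<2\ell+(r+\beta\tau)i,\ \ G_{j+i}(x)<\lambda\},\qquad U_i'=U_i+B_r .
\]
They are determined by $\F_{(j+i)\tau}$. By Lemma~\ref{lem:ignite},
\[
U_{i+1}\supset\Psi_{j+i}\Big(U_i\cup\{x\in U'_i\setminus U_i:\ A_{j+i}(x)\text{ occurs}\}\Big).
\]
If $U_0\neq\emptyset$, all the $U_i$ are nonempty. The Brunn--Minkowski inequality \cite{Gar} then gives $|U'_i|^{1/d}\ge|U_i|^{1/d}+|B_r|^{1/d}$. In this case, let $\xi_i\in[0,1]$ be the fraction of the volume of $U'_i\setminus U_i$ on which $A_{j+i}(x)$ occurs. If $U_0=\emptyset$, let $\xi_i=1$.

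The variable $\xi_i$ is $\F_{(j+i+1)\tau}$-measurable. By \eqref{eq:A} and Fubini's theorem, $\EE[\xi_i\mid\F_{(j+i)\tau}]\ge\sigma$. Azuma's inequality \cite{Az} for the martingale differences $\xi_i-\EE[\xi_i\mid\F_{(j+i)\tau}]$, which are bounded by $1$, gives
\[
\PP\Big(\sum_{i<\ell}\xi_i<\frac{\sigma\ell}2\Big)\le e^{-\sigma^2\ell/8}.
\]
When $U_0\ne\emptyset$, volume preservation gives $|U_{i+1}|\ge(1-\xi_i)|U_i|+\xi_i|U_i'|$. By concavity of the $d$-th root,
\[
|U_{i+1}|^{1/d}\ge|U_i|^{1/d}+\xi_i|B_r|^{1/d}.
\]
Summing over $i<\ell$ completes the proof.
\end{proof}

The third lemma bounds the variation of $G$ by the fuel consumption. Define
\[
a(t)=\EE\int_Qw_{0,t}\,dx,\qquad\vartheta_k(x)=G_k(x)-\min_{B_r(x)}G_k,\qquad b_k=\EE\int_Q\vartheta_k\,dx .
\]

\begin{lemma}\label{lem:bv}
For all $T>0$, $n\in\N$, $k\ge0$ and $y\in\R^d$,
\begin{gather}
a(T)=\int_0^T\EE\int_Q\big(c\,|DG|+V\cdot p\big)\,dx\,dt,\label{eq:fuel}\\
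\sigma r|p|\,n\ \le\ \sigma\sum_{k<n}b_k\ \le\ a(n\tau)-n\tau\,\overline V\cdot p,\label{eq:sum}\\
\EE\int_Q|G_k(x+y)-G_k(x)|\,dx\le2b_k\Big(1+\frac{|y|}r\Big).\label{eq:transl}
\end{gather}
\end{lemma}

\begin{proof}
Write $w=w_{0,t}=\pi_p-G(t,\cdot)$. Almost everywhere,
\[
\partial_tw=c\,|DG|+V\cdot p-\operatorname{div}(wV).
\]
The field $\EE[wV]$ is Lipschitz and $\Z^d$-periodic in $x$, so its divergence has zero integral over $Q$. This proves \eqref{eq:fuel}.

Next, let $f$ be a bounded random field such that $(f,V)$ is jointly $\Z^d$-stationary. Then
\[
\EE\int_Qf(\Phi_{s,t}(x))\,dx=\EE\int_Qf(x)\,dx .
\]
Indeed, both sides are unchanged if the integral over $Q$ is replaced by the average over $NQ$. Moreover $\Phi_{s,t}$ preserves volume, and $\Phi_{s,t}(NQ)$ differs from $NQ$ by a set of volume $O(N^{d-1})$. We apply this identity to $w_{0,(k+1)\tau}$ and to $V(t,\cdot)$, and find
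\[
\EE\int_Q\big(G_k(x)-G_{k+1}(\Psi_k(x))\big)\,dx=a((k+1)\tau)-a(k\tau)-\tau\,\overline V\cdot p .
\]
By Lemma~\ref{lem:ignite}, the integrand is at least $\mathbf 1_{A_k(x)}\vartheta_k(x)$. By \eqref{eq:A}, the left-hand side is therefore at least $\sigma b_k$. Summing over $k$ gives the upper bound in \eqref{eq:sum}. For the lower bound, take $p\ne0$ and note that $\vartheta_k(x)\ge G_k(x)-G_k(x-rp/|p|)$. The expected integral of the right-hand side over $Q$ is $r|p|$.

Finally, if $|y|\le r$, then $|G_k(x+y)-G_k(x)|\le\vartheta_k(x)+\vartheta_k(x+y)$. Since $\EE\vartheta_k$ is periodic, \eqref{eq:transl} follows by dividing $y$ into $\lceil|y|/r\rceil$ equal steps.
\end{proof}

We can now prove the theorem. Below, $C$ denotes constants independent of $n$ and $\eta$.
\smallskip

(i) By Proposition~\ref{prop:head}(i) and dominated convergence, $\EE\int_Q(w_{0,t}/t-\hb)_+\,dx\to0$. It is thus enough to prove that
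\begin{equation}\label{eq:goal}
\liminf_{t\to+\infty}\frac{a(t)}t\ge\hb .
\end{equation}
Fix $\eta\in(0,1/4)$, let $t$ be large and put $n=\lfloor t/\tau\rfloor$. By \eqref{eq:sum} and \eqref{eq:bounds}, $\sum_{k<n}b_k\le Cn$. So there is a deterministic integer $k\in[(1-\eta)n,n)$ with $b_k\le C/\eta$. Set
\[
\ell=\lfloor\eta^2n\rfloor,\qquad j=k-\ell,\qquad\lambda=-\hb j\tau+(|p|+1)\ell .
\]
By Theorem~\ref{thm:general}(ii), with probability tending to one we have $\max_{B_\ell}w_{0,j\tau}>\hb j\tau-\ell$, and hence $\min_{B_\ell}G_j<\lambda$. By Lemma~\ref{lem:volume}, the probability of the event
\[
E=\big\{\,|\{G_k<\lambda\}\cap B_{C_1\ell}|\ge\kappa_1\ell^d\,\big\}
\]
also tends to one. On $E$, averaging over $\{G_k<\lambda\}\cap B_{C_1\ell}$ gives, for every $x\in Q$,
\[
G_k(x)\le\lambda+\frac1{\kappa_1\ell^d}\int_{|y|\le C_1\ell+\sqrt d}|G_k(x)-G_k(x+y)|\,dy .
\]
Outside $E$ we use the bound $G_k(x)\le\lambda+Cn$. Taking expectations and applying \eqref{eq:transl}, we get
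\[
\EE\int_QG_k\,dx\le\lambda+C\ell b_k+o(n)\le-\hb t+C\eta n+o(n).
\]
Hence $a(k\tau)\ge\hb t-C\eta n-o(n)$. Since $c\ge0$, \eqref{eq:fuel} gives $a(t)\ge a(k\tau)-\beta|p|(t-k\tau)$. It follows that $\liminf_t a(t)/t\ge\hb-C\eta$, and \eqref{eq:goal} holds because $\eta$ is arbitrary.
\smallskip

(ii) By (i), $a(T)/T\to\hb$. The limit follows from \eqref{eq:fuel}. The lower bound follows from \eqref{eq:sum}, with $\kappa=\sigma r/\tau$.
\smallskip

(iii) The functions $u^\eps(t,\cdot)-\bar u(t,\cdot)$ are uniformly bounded. By Theorem~\ref{thm:general}(i), $\EE\int_{B_R}(\bar u-u^\eps)_+\,dx\to0$. For the other sign, fix $\eta>0$. By Hopf's formula (Theorem~\ref{thm:hopf}) and compactness, there are finitely many affine functions $g_i\ge g$, with slopes $p_i$, such that
\[
\min_i\big(g_i-t\HV(p_i)\big)\le\bar u(t,\cdot)+\eta\qquad\text{on }B_R .
\]
Since $u^\eps(t,\cdot)\le T^\eps_{0,t}g_i$ for each $i$, we have on $B_R$
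\[
\big(u^\eps(t,x)-\bar u(t,x)-\eta\big)_+\le\sum_i\big|\eps\,w^{p_i}_{0,t/\eps}(x/\eps)-t\HV(p_i)\big| .
\]
By (i) and (S), the expected integral of the right-hand side over $B_R$ tends to $0$. We conclude by letting $\eta\to0^+$.\qed

\subsection{Proof of Theorem~\ref{thm:uniform}}
Choose $\rho$ such that $\phi(\rho)$ is smaller than the probability in (I$'$). By (M), the event in (I$'$), shifted by $\rho$ in time, has conditional probability given $\F_0$ bounded below. We replace $\tau$ by $\tau+\rho$ and decrease $\sigma$. The events $\Gamma_k=\bigcap_xA_k(x)$ then satisfy $\PP(\Gamma_k\mid\F_{k\tau})\ge\sigma$. In particular, (I) holds. By Theorem~\ref{thm:general}, it remains to prove that $\HV_-=\HV_+$.

We run the proof of Lemma~\ref{lem:volume} backward in time. Let
\[
W_i=\{x:\ |x|<2\ell+(r+\beta\tau)i,\ \ G_{j+\ell-i}(x)>\lambda\},\qquad0\le i\le\ell .
\]
Put $k=j+\ell-i-1$. By Lemma~\ref{lem:ignite}, $W_{i+1}$ always contains $\Psi_k^{-1}(W_i)$, and on $\Gamma_k$ it contains $\Psi_k^{-1}(W_i)+B_r$. If $W_0\neq\emptyset$, the Brunn--Minkowski inequality gives
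\[
|W_\ell|^{1/d}\ge|B_r|^{1/d}\sum_{k=j}^{j+\ell-1}\mathbf 1_{\Gamma_k}.
\]
By Azuma's inequality, outside an event of probability at most $e^{-\sigma^2\ell/8}$,
\begin{equation}\label{eq:back}
\max_{B_\ell}G_{j+\ell}>\lambda\quad\Longrightarrow\quad\big|\{G_j>\lambda\}\cap B_{C_1\ell}\big|\ge\kappa_1\ell^d .
\end{equation}

Suppose that $\HV_-(p)<h_1<h_2<\HV_+(p)$ for some $p$, $h_1$ and $h_2$. Take $\lambda=-h_1j\tau$ and $\ell=\lfloor\eta j\rfloor$, with $\eta>0$ small and fixed, and let $j\to+\infty$. By Theorem~\ref{thm:general}(ii), the premise of \eqref{eq:back} holds with probability tending to one. For small $\eta$, its conclusion implies that $w_{0,j\tau}<h_2j\tau$ on a fixed positive fraction of $B_{C_1\ell}$. By Theorem~\ref{thm:main}(i) and (S), the expected value of that fraction tends to $0$. This is a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:example}}
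The trapping mechanism is the one found in \cite{Ca}. We add random perturbations that preserve the trap but make (I) hold.

Let $d=2$ and $\mu=2$. Let $\chi$ be a smooth function supported in $B_2$ and equal to $1$ on $B_1$. Let $(\xi_k,R_k)_{k\in\Z}$ be independent and uniform on $\{-1,1\}\times\{7,100\}$. For $t\in[k,k+1)$, set $V=(\partial_2\psi_k,-\partial_1\psi_k)$, where $\psi_k$ is the $500\Z^2$-periodization of
\[
\chi(x/R_k)\,(x_1-\xi_k)\,x_2 .
\]
Then (S) holds for the lattice $\Z\times500\Z^2$, (M) and (V) hold, and $\overline V=0$. In $B_{R_k}$ we have $V=(x_1-\xi_k,-x_2)$.

We check (I). A particle that lies outside the translates of $B_{14}$ at time $k$ sees $\uc=1$ during $[k,k+1)$ if $R_k=7$. Now consider a particle in $B_{14}$, say with $x_1\ge0$. Each step with $(\xi_k,R_k)=(-1,100)$ multiplies $x_1+1$ by $e$ and decreases $|x_2|$. After at most three such steps, the particle lies in $B_{100}\setminus B_{14}$. Hence (I) holds with $\tau=4$ and $\sigma=4^{-4}$. By Theorem~\ref{thm:main}(ii), $\HV(p)>0$ for all $p\ne0$.

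In $B_7$ we always have $c=(4\nu_1^2-1)_+\le3|\nu_1|$, so that
\[
H(t,x,q)\le(x_1-\xi_k)q_1-x_2q_2+3|q_1| .
\]
Consider
\[
\varphi(t,x)=-(|x_1|-4)_+-e^t|x_2| .
\]
Every element $(a,q)$ of its superdifferential satisfies $a=x_2q_2$. Moreover, either $q_1=0$, or $|x_1|\ge4$ and $x_1q_1<0$. In both cases $(x_1-\xi_k)q_1+3|q_1|\le0$. Thus $\varphi$ is a subsolution inside $B_7$. Constants are solutions and $\{\varphi(t,\cdot)\ge-1\}\subset B_6$, so $\max\{\varphi,-1\}$ is a subsolution in the whole space.

Let $|p|=1$. Since $H$ is positively $1$-homogeneous, the composition of a solution with a continuous nondecreasing function is again a solution \cite{CGG}. So $\max\{G+6,-1\}$ is a solution, and it lies above $\max\{\varphi,-1\}$ at time $0$. By comparison, and since $\varphi(t,0)=0$, we get $G(t,0)\ge-6$ for all $t\ge0$.\qed

\appendix
\section{PDE results}\label{app}

We state here the known deterministic results used above. When $H$ satisfies (H1)--(H2), a solution, subsolution or supersolution is a continuous function that has this property, in the viscosity sense, inside each slab $(k,k+1)\times\R^d$. The first theorem follows by applying the classical theory slab by slab; see \cite[Chapter~III]{BCD} and \cite{Ba}.

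\begin{theorem}\label{thm:wp}
Let $H$ satisfy {\rm (H1)--(H2)}, and consider the equation $\partial_tu+H(t,x,Du)=0$.
\begin{enumerate}[\rm (i)]
\item If $u$ is a subsolution, $\tilde u$ is a supersolution and $u(s,\cdot)\le\tilde u(s,\cdot)$ on $B_{\beta(t-s)}(x)$, then $u(t,x)\le\tilde u(t,x)$.
\item For every $g\in\UC(\R^d)$ there is a unique solution with $u(s,\cdot)=g$. It is uniformly continuous in $[s,T]\times\R^d$ for every $T>s$. If $g$ is Lipschitz, then $u$ is Lipschitz there, with a constant that depends only on $\beta$, $T-s$ and the Lipschitz constant of $g$.
\item The value $u(t,x)$ depends continuously on the restriction of $H$ to times in $[s,t)$, for locally uniform convergence with $\beta$ fixed.
\end{enumerate}
\end{theorem}

Item (iii) gives the measurability properties used in the text. For the effective equations we need comparison for semicontinuous functions without growth conditions. A proof is given in \cite[Appendix~A]{DSZ}.

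\begin{theorem}\label{thm:comp}
Let $\HV\colon\R^d\to\R$ be Lipschitz. Let $u$ be an upper semicontinuous subsolution and $\tilde u$ a lower semicontinuous supersolution of $\partial_tu+\HV(Du)=0$, both real-valued on $[s,T]\times\R^d$. If $u(s,\cdot)\le\tilde u(s,\cdot)$, then $u\le\tilde u$ in $[s,T)\times\R^d$.
\end{theorem}

The last result is Hopf's formula \cite{BE}, written for concave data. It does not require convexity of the Hamiltonian.

\begin{theorem}\label{thm:hopf}
Let $\HV$ be Lipschitz, and let $g$ be concave and Lipschitz. The solution of $\partial_t\bar u+\HV(D\bar u)=0$ with initial datum $g$ is
\[
\bar u(t,x)=\inf\big\{p\cdot x+b-t\HV(p):\ p\in\R^d,\ b\in\R,\ \pi_p+b\ge g\big\}.
\]
\end{theorem}

\end{document}
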